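\documentclass[11pt,twoside]{article}
\usepackage[textwidth=6in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\var}{var}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{A SHORT PROOF OF AVERAGING FOR RANDOM METASTABLE SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
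A small random perturbation of an expanding interval map can let mass leak between two invariant subintervals. Gonz\'alez-Tokman and Peters identified the limit of the resulting random invariant density as a combination of the two unperturbed densities, weighted by the averaged leakage rates. We give a short proof of this formula from the Lasota--Yorke inequality and Birkhoff's theorem, with no perturbation theory for operator cocycles. The original statement needs two corrections: the convergence holds almost surely but need not be uniform in the environment, and a mixing condition used in the original proof cannot simply be omitted. We give a counterexample for each point and determine when uniform convergence does hold. The same estimates treat the second Oseledets space and systems with more than two invariant subintervals.
\end{abstract}

\tableofcontents

\section{Introduction}
A system is metastable when it settles quickly inside each of several regions but moves between them only rarely. Its long-term statistics are then governed by the slow exchange of mass between the regions, which one hopes to describe by a finite Markov chain.

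For deterministic expanding maps, Keller and Liverani \cite{KL09} computed the rate of this exchange from the spectrum of the Perron--Frobenius operator. Gonz\'alez-Tokman, Hunt and Wright \cite{GTHW} found the limiting invariant density by balancing the mass that passes through the holes. Their main technical step controls the density on the shrinking holes. It splits the density into regular and jump parts, following Baladi \cite{Bal}, and estimates both. Dolgopyat and Wright \cite{DW} extended the Markov approximation to jump times and diffusion coefficients, and B\'alint and Kom\'alovics \cite{BK} allowed one region to shrink to a point.

For random maps, Bahsoun and Vaienti \cite{BaV} treated annealed densities under i.i.d.\ perturbations; see also the resolvent approach of Marcondes and Vaienti \cite{MV}. The quenched problem over an ergodic base was taken up by Gonz\'alez-Tokman and Peters in \cite{GTP}, on which their sequel \cite{GTP2} builds. The proof in \cite{GTP} is the only one we know of, and it has three parts. Crimmins' stability theorem for Oseledets splittings \cite{Cr}, extended to the non-separable space $\BV$, locates the accumulation points. The analysis of \cite{GTHW,BaV} controls them on the holes. An eight-step evaluation of a random series, using an ergodic theorem for moving averages, gives the weights.

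We replace the first two parts by one observation. By the Lasota--Yorke inequality, smoothing a density $n$ steps in the past changes the present density very little \emph{in the supremum norm}, and the $n$-step image of a smooth function can be read off from the inverse branches. We replace the third part by a change of variable that turns the recursion for the weights into a convex combination.

The mass balance and the recursion are taken from \cite{GTHW} and \cite{GTP}. Comparing two operators over a fixed number of steps, with a Lasota--Yorke inequality absorbing the remainder, is in the spirit of \cite{KL99}. The change of variable is the classical device of Krylov--Bogolyubov averaging; for error bounds in terms of maximal Birkhoff sums, compare \cite{KKM}.

\subsection{Statement of main results}
We work under conditions \textbf{(I1)}--\textbf{(I6)} and \textbf{(P1)}--\textbf{(P7)} of \cite{GTP}, recalled in Section~\ref{sec:setting}. A map $T^0$ of $I=[-1,1]$ has invariant intervals $I_L,I_R$, carrying invariant measures $\mu_L,\mu_R$ with densities $\phi_L,\phi_R$. Its perturbations $T^\eps_\om$, driven by an ergodic system $(\Omega,\PP,\sigma)$, open a hole of $\mu_\star$-measure $\eps\beta_{\star,\om}+o(\eps)$ in $I_\star$, for $\star\in\{L,R\}$. Their random invariant density is $\phi^\eps_\om$. For a function $u$ on $\Omega$ write
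$$\bar u:=\int_\Omega u\,d\PP,\qquad S_nu(\om):=\sum_{j=1}^n u_{\sigma^{-j}\om}.$$
Put $\gamma:=\beta_L+\beta_R$ and, when $\bar\gamma\neq0$,
$$p:=\bar\beta_R/\bar\gamma,\qquad h:=\beta_R-p\gamma,\qquad\text{so that }\bar h=0.$$
Finally, let $\Pi f:=(\int_{I_L}f)\,\phi_L+(\int_{I_R}f)\,\phi_R$. We refer to three further conditions.
\begin{itemize}
\item[\textbf{(M)}] Mixing: $1$ is the only eigenvalue of modulus one of the Perron--Frobenius operator of $T^0$ on $\BV$.
\item[\textbf{(E)}] Equilibrium within each interval: $\esssup_\om\|\phi^\eps_\om-\Pi\phi^\eps_\om\|_{L^1}\to0$ as $\eps\to0$.
\item[\textbf{(U)}] Uniform averaging: $S_nh/n\to0$ in $L^\infty(\PP)$.
\end{itemize}

\begin{thmx}\label{thm:A}
Assume \textbf{(I1)}--\textbf{(I6)}, \textbf{(P1)}--\textbf{(P7)} and $\bar\gamma\ne0$.
\begin{itemize}
\item[(a)] Condition \textbf{(M)} implies \textbf{(E)}. If \textbf{(E)} holds, then for $\PP$-a.e.\ $\om$, as $\eps\to0$,
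\begin{equation}\label{eq:main}
\phi^\eps_\om\xrightarrow{L^1}\phi^0:=\frac{\bar\beta_R}{\bar\beta_L+\bar\beta_R}\,\phi_L+\frac{\bar\beta_L}{\bar\beta_L+\bar\beta_R}\,\phi_R .
\end{equation}
The convergence is uniform on any set on which $S_n\beta_L/n\to\bar\beta_L$ and $S_n\beta_R/n\to\bar\beta_R$ uniformly.
\item[(b)] For \eqref{eq:main} to hold uniformly away from a $\PP$-null set, \textbf{(E)} and \textbf{(U)} are necessary. They are also sufficient if $\essinf S_k\gamma>0$ for some $k$.
\end{itemize}
\end{thmx}

Theorem~\ref{thm:A} differs from the main result of \cite{GTP} (Theorem 5.5 there), which asserts \eqref{eq:main} uniformly away from a null set and lists none of \textbf{(M)}, \textbf{(E)}, \textbf{(U)}. In that form the statement is false, for two separate reasons.
\begin{itemize}
\item Uniformity fails for i.i.d.\ paired tent maps (Section~\ref{sec:tent}). It enters in \cite[Lemmas 5.7 and 5.8]{GTP}, where a supremum over $\om$ is taken along a subsequence that was extracted for one $\om$ at a time.
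\item Without \textbf{(M)}, even almost sure convergence to $\phi^0$ can fail (Section~\ref{sec:periodic}). The original proof also uses \textbf{(M)}: it is the hypothesis of \cite[Remark 2.19]{GTP} that supplies the splitting of index two in \cite[Lemma 4.2]{GTP}.
\end{itemize}
By part (b), hypothesis \textbf{(E)} excludes no system for which the original conclusion is true. Remark~\ref{rem:uniform} gives a criterion for uniformity that needs no lower bound on $S_k\gamma$.

The other two results of \cite{GTP} follow from the same estimates. For the second Oseledets space we obtain uniform convergence, where \cite{GTP} states almost sure convergence.

\begin{thmx}\label{thm:B}
Assume \textbf{(I1)}--\textbf{(I6)}, \textbf{(P1)}--\textbf{(P7)} and \textbf{(M)}. For small $\eps>0$, the second Oseledets space is spanned by a single function $\psi^\eps_\om$ with $\|\psi^\eps_\om\|_{L^1}=1$ and $\int_{I_L}\psi^\eps_\om>0$. As $\eps\to0$,
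$$\psi^\eps_\om\xrightarrow{L^1}\psi^0:=\tfrac12\phi_L-\tfrac12\phi_R$$
uniformly away from a $\PP$-null set.
\end{thmx}

With $m\geq2$ invariant intervals, the leakage rates form the generator $Q_\om$ of a Markov chain on $m$ states.

\begin{thmx}\label{thm:C}
In the $m$-interval setting of Section~\ref{sec:m}, assume \textbf{(M)} or \textbf{(E)}. Suppose that exactly one probability vector $v^0$ solves $\bar Qv^0=0$. Then for $\PP$-a.e.\ $\om$, as $\eps\to0$,
$$\phi^\eps_\om\xrightarrow{L^1}\phi^0:=\sum_{i=1}^m v^0_i\phi_i .$$
The convergence is uniform on any set on which $S_nQ/n\to\bar Q$ uniformly.
\end{thmx}

Sections~\ref{sec:prelim} and~\ref{sec:setting} fix notation and hypotheses. The whole proof of Theorem~\ref{thm:A} is in Sections~\ref{sec:holes} and~\ref{sec:density}. Sections~\ref{sec:second} and~\ref{sec:m} prove Theorems~\ref{thm:B} and~\ref{thm:C}, and Section~\ref{sec:examples} contains the examples.

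\section{Preliminaries}\label{sec:prelim}
We write $\|f\|_1$ for the norm of $L^1(I,\Leb)$, and $\|f\|:=\var f+\|f\|_1$ for that of $\BV=\BV(I)$, using representatives of minimal variation. Then $\|f\|_\infty\le\|f\|$, and closed balls of $\BV$ are compact in $L^1$ by Helly's theorem.

The Perron--Frobenius operator of a piecewise expanding map is
\begin{equation}\label{eq:PF}
\LL f(x)=\sum_\xi f(\xi(x))\,|\xi'(x)|,
\end{equation}
where $\xi$ runs over the inverse branches defined at $x$. It is positive, preserves integrals and does not increase $\|\cdot\|_1$. We use the following classical result about a single map.

\begin{theorem}[\cite{LY,HK}]\label{thm:classical}
Let $\LL$ be the operator of a piecewise $C^2$ uniformly expanding interval map. There are $C>0$ and $r\in(0,1)$ with $\|\LL^nf\|\le Cr^n\|f\|+C\|f\|_1$ for all $n$ and $f\in\BV$. Invariant densities exist, and all of them lie in $\BV$. If $1$ is the only eigenvalue of modulus one, then $\LL^n$ converges in the operator norm of $\BV$ to a projection onto the fixed functions.
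\end{theorem}

The operators of $T^0$ and $T^\eps_\om$ are $\LL^0$ and $\LL^\eps_\om$. We set $\LL^{0\,(n)}:=(\LL^0)^n$ and $\LL^{\eps\,(n)}_\om:=\LL^\eps_{\sigma^{n-1}\om}\cdots\LL^\eps_\om$, and use the same notation for the maps. A \emph{random invariant density} is a measurable family of probability densities with $\LL^\eps_\om\phi^\eps_\om=\phi^\eps_{\sigma\om}$ a.e.

All terms $o(\cdot)$ and $O(\cdot)$ refer to $\eps\to0$ and are \emph{uniform over almost every $\om$}. A subscript, as in $o_n(1)$, names a parameter that is held fixed.

\begin{remark}
For each $\eps$, the relations below hold off a $\sigma$-invariant null set. To give meaning to a limit over all real $\eps\to0$ at a fixed $\om$, we take the version of $\phi^\eps_\om$ that equals $\phi^0$ on this null set. Along any sequence $\eps_j\to0$, the choice of versions is irrelevant.
\end{remark}

\section{Paired metastable systems and their perturbations}\label{sec:setting}
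We recall the hypotheses of \cite{GTP}, keeping their labels.

\subsection{The initial system}
As in \cite{GTHW}, where these conditions originate, the image of a critical point consists of its one-sided limits.
\begin{itemize}
\item[\textbf{(I1)}] There is a critical set $\mathcal C^0=\{-1=c_0<\dots<c_d=1\}$ such that each $T^0|_{(c_i,c_{i+1})}$ has a $C^2$ extension to a neighbourhood of $[c_i,c_{i+1}]$.
\item[\textbf{(I2)}] $\inf_{I\setminus\mathcal C^0}|(T^0)'|>1$.
\item[\textbf{(I3)}] For some $b\in(-1,1)$, both $I_L=[-1,b]$ and $I_R=[b,1]$ are invariant.
\item[\textbf{(I4)}] Each $I_\star$ carries exactly one absolutely continuous invariant probability measure $\mu_\star=\phi_\star\,d\Leb$.
\item[\textbf{(I5)}] The finite set $H^0:=(T^0)^{-1}\{b\}\setminus\{b\}$ is disjoint from each of the finite sets $P_n:=\bigcup_{k=1}^nT^{0\,(k)}(\mathcal C^0)$.
\item[\textbf{(I6)}] $\phi_\star>0$ on $H^0\cap I_\star$.
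\end{itemize}
By \textbf{(I3)} and \textbf{(I4)}, $\LL^0$ preserves the integral over each $I_\star$, and its fixed functions are spanned by $\phi_L$ and $\phi_R$. So Theorem~\ref{thm:classical} gives
\begin{equation}\label{eq:mix}
\textbf{(M)}\quad\Longrightarrow\quad\|\LL^{0\,(n)}-\Pi\|_{\BV\to\BV}\to0 .
\end{equation}

\subsection{The perturbations}
\begin{itemize}
\item[\textbf{(P1)}] The map $\sigma$ is invertible, $\PP$-preserving and ergodic. For each $\eps$, the assignment $\om\mapsto T^\eps_\om$ is measurable and has finite range.
\item[\textbf{(P2)}] The map $T^\eps_\om$ has critical points $-1=c^\eps_{0,\om}<\dots<c^\eps_{d,\om}=1$, which are $C^2$ in $\eps$. Uniformly in $\om$, they converge to the $c_i$, and the branches of $T^\eps_\om$, extended to fixed neighbourhoods of the intervals $[c_i,c_{i+1}]$, converge in $C^2$ to those of $T^0$.
\item[\textbf{(P3)}] The hole $H^\eps_{\star,\om}:=I_\star\cap(T^\eps_\om)^{-1}(I\setminus I_\star)$ is a finite union of intervals. It converges to $H^0\cap I_\star$ in the Hausdorff metric, uniformly in $\om$.
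\item[\textbf{(P4)}] $\mu_\star(H^\eps_{\star,\om})=\eps\beta_{\star,\om}+o(\eps)$ with $\beta_\star\in L^\infty(\PP)$. In particular $\beta_\star\geq0$.
\item[\textbf{(P5)}] There are $C\ge1$ and $r\in(0,1)$ such that, for all $\eps$, $\om$, $n$ and $f\in\BV$,
\begin{equation}\label{eq:LY}
\|\LL^{\eps\,(n)}_\om f\|\le Cr^n\|f\|+C\|f\|_1 .
\end{equation}
\item[\textbf{(P6)}] For $\eps>0$ there is exactly one random invariant density $\phi^\eps_\om$. We write $\mu^\eps_\om:=\phi^\eps_\om\,d\Leb$.
\item[\textbf{(P7)}] If $b\notin\mathcal C^0$, then all the maps fix $b$. If $b\in\mathcal C^0$, then $T^0(b^-)<b<T^0(b^+)$ and $b$ is critical for every $T^\eps_\om$.
\end{itemize}
Enlarging $C$ and $r$, we may assume that $\LL^0$ also satisfies \eqref{eq:LY}. Letting $n\to\infty$ there gives $\|\phi_\star\|\le C$, so
\begin{equation}\label{eq:Pi}
\|\Pi f\|\le C\|f\|_1,\qquad\|\Pi f\|_1\le\|f\|_1 .
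\end{equation}

\section{Continuity at the holes}\label{sec:holes}
In this section we compute the mass that passes through each hole in one step. We start with a standard bound.

\begin{lemma}\label{lem:bound}
For each $\eps>0$ and a.e.\ $\om$, we have $\|\phi^\eps_\om\|\le2C$.
\end{lemma}
\begin{proof}
Let $\eta>0$. By separability of $L^1$, some density $g\in\BV$ satisfies $\|\phi^\eps_\om-g\|_1<\eta$ on a set of positive probability. For a.e.\ $\om$, the point $\sigma^{-n}\om$ lies in this set for arbitrarily large $n$. For such $n$, the function $\LL^{\eps\,(n)}_{\sigma^{-n}\om}g$ is within $\eta$ of $\phi^\eps_\om$ in $L^1$, and by \eqref{eq:LY} it has norm at most $2C$ once $n$ is large. Let $\eta\to0$ along a sequence, and recall that closed balls of $\BV$ are closed in $L^1$.
\end{proof}

By \textbf{(P3)}, the holes lie in a non-random neighbourhood $U^\eps$ of $H^0$ whose radius tends to $0$. We measure errors in the norm
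$$|f|_\eps:=\max\{\|f\|_1,\ \|f\|_{L^\infty(U^\eps)}\}\le\|f\| .$$
The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
For every $n\geq1$, uniformly in $f\in\BV$,
$$|\LL^{\eps\,(n)}_\om f-\LL^{0\,(n)}f|_\eps\le\big(8Cr^n+o_n(1)\big)\|f\| .$$
Moreover, $\phi_L$ and $\phi_R$ are continuous at each point of $H^0$.
\end{lemma}
\begin{proof}
Let $\|f\|\le1$ and $\eta:=r^n$. Extend $f$ by the constant $f(1)$ to the right of $I$, and put $g(x):=\eta^{-1}\int_0^\eta f(x+s)\,ds$. Then $|g|\le1$, $g$ is $\eta^{-1}$-Lipschitz, $\var g\le1$ and $\|f-g\|_1\le\eta$. Hence $\|f-g\|\le3$, and \eqref{eq:LY} gives
\begin{equation}\label{eq:smooth}
\|\LL^{\eps\,(n)}_\om(f-g)\|\le4Cr^n,\qquad\|\LL^{0\,(n)}(f-g)\|\le4Cr^n .
\end{equation}
It remains to compare the two images of $g$.

Let $J\subset I\setminus P_n$ be a compact interval. For small $\eps$, the inverse branches of $T^{\eps\,(n)}_\om$ over $J$ correspond one-to-one to those of $T^{0\,(n)}$, and converge to them in $C^1(J)$ uniformly in $\om$. Indeed, the image of a branch of $T^0$ has its endpoints in $P_1$, so it either contains $J$ in its interior or lies at positive distance from $J$. By \textbf{(P2)}, the same alternative holds for the perturbed branch, and in the first case the inverses converge in $C^1(J)$. This settles $n=1$. For $n>1$, each unperturbed preimage of $J$ is a compact interval disjoint from $P_{n-1}$. Enlarge it slightly, so that it contains the perturbed preimages, and use induction.

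The bounds on $g$ and on its Lipschitz constant depend only on $n$. So \eqref{eq:PF} shows that $\LL^{\eps\,(n)}_\om g-\LL^{0\,(n)}g\to0$ uniformly on compact subsets of $I\setminus P_n$, and uniformly in $\om$ and $f$. By \textbf{(I5)}, one such compact set contains $U^\eps$ for all small $\eps$. The difference is uniformly bounded by \eqref{eq:LY}, and $P_n$ is finite, so it also tends to $0$ in $L^1$. With \eqref{eq:smooth}, this proves the estimate.

Finally, take $f=\phi_\star/\|\phi_\star\|$, which is fixed by $\LL^0$. By \eqref{eq:smooth}, $f$ is uniformly within $4Cr^n$ of $\LL^{0\,(n)}g$, which is continuous near $H^0$. As $n$ is arbitrary, $f$ has no jump at any point of $H^0$.
\end{proof}

\begin{lemma}\label{lem:flux}
Condition \textbf{(M)} implies \textbf{(E)}. If \textbf{(E)} holds, then for $\star\in\{L,R\}$,
\begin{equation}\label{eq:flux}
\mu^\eps_\om(H^\eps_{\star,\om})=\big(\mu^\eps_\om(I_\star)+o(1)\big)\,\mu_\star(H^\eps_{\star,\om}).
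\end{equation}
\end{lemma}
\begin{proof}
Assume \textbf{(M)} or \textbf{(E)}, and put $f:=\phi^\eps_{\sigma^{-n}\om}$. Since $\LL^0\Pi=\Pi$, Lemmas~\ref{lem:bound} and~\ref{lem:key} give
$$|\phi^\eps_\om-\Pi f|_\eps\le16C^2r^n+o_n(1)+\|\LL^{0\,(n)}(f-\Pi f)\| .$$
The last term is at most $2C\|\LL^{0\,(n)}-\Pi\|_{\BV\to\BV}$, which under \textbf{(M)} tends to $0$ by \eqref{eq:mix}. Under \textbf{(E)}, it is at most $3C^2r^n+o(1)$ by \eqref{eq:LY}. Also $\phi^\eps_\om-\Pi\phi^\eps_\om=(\Id-\Pi)(\phi^\eps_\om-\Pi f)$, and $\Id-\Pi$ has norm at most $1+C$ for $|\cdot|_\eps$ by \eqref{eq:Pi}. Letting $\eps\to0$ and then $n\to\infty$, we obtain in either case
$$|\phi^\eps_\om-\Pi\phi^\eps_\om|_\eps=o(1).$$
This contains \textbf{(E)}. By \textbf{(I6)}, the continuity of $\phi_\star$ at $H^0$ and $b\notin H^0$, the density $\phi_\star$ is bounded below by a positive constant on $U^\eps\cap I_\star$ for small $\eps$. Hence $\phi^\eps_\om=(\mu^\eps_\om(I_\star)+o(1))\,\phi_\star$ uniformly on that set. Integrate over the hole.
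\end{proof}

\section{Characterisation of the limiting invariant density}\label{sec:density}
Lemma~\ref{lem:flux} reduces the problem to a scalar recursion. We first bound its solutions and then prove Theorem~\ref{thm:A}.

\subsection{The weights}
\begin{lemma}\label{lem:weights}
Suppose that $|q^\eps_\om|\le1$ and
\begin{equation}\label{eq:rec}
q^\eps_{\sigma\om}=(1-\eps\gamma_\om)\,q^\eps_\om+\eps h_\om+o(\eps).
\end{equation}
Fix $t>0$ and let $K:=\lceil t/\eps\rceil$. Then
\begin{equation}\label{eq:weights}
|q^\eps_\om|\le e^{-\eps S_K\gamma(\om)}+\eps\max_{k\le K}|S_kh(\om)|+o_t(1).
\end{equation}
\end{lemma}
\begin{proof}
Put $u_k:=q^\eps_{\sigma^{-k}\om}+\eps S_kh(\om)$ and $a_k:=\eps\gamma_{\sigma^{-k}\om}$. For small $\eps$ we have $a_k\in[0,1]$, and \eqref{eq:rec} becomes
$$u_{k-1}=(1-a_k)\,u_k+a_k\cdot\eps S_kh(\om)+o(\eps).$$
With $s:=\eps\max_{k\le K}|S_kh(\om)|$, it follows that $|u_{k-1}|-s\le(1-a_k)(|u_k|-s)+o(\eps)$ for $1\le k\le K$. Since $|u_K|-s\le1$ and $u_0=q^\eps_\om$, iterating gives $|q^\eps_\om|-s\le\prod_{k=1}^K(1-a_k)+K\,o(\eps)$. Now use $1-a\le e^{-a}$.
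\end{proof}

\subsection{The limiting invariant density}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:flux} shows that \textbf{(M)} implies \textbf{(E)}. Assume \textbf{(E)} and put $q^\eps_\om:=\mu^\eps_\om(I_L)-p$, so that
$$\|\phi^\eps_\om-\phi^0\|_1=2|q^\eps_\om|+o(1).$$
Mass enters and leaves $I_L$ only through the holes:
\begin{equation}\label{eq:balance}
\mu^\eps_{\sigma\om}(I_L)=\mu^\eps_\om(I_L)-\mu^\eps_\om(H^\eps_{L,\om})+\mu^\eps_\om(H^\eps_{R,\om}).
\end{equation}
By \eqref{eq:flux} and \textbf{(P4)}, the last two terms add up to $-\eps\beta_{L,\om}(p+q^\eps_\om)+\eps\beta_{R,\om}(1-p-q^\eps_\om)+o(\eps)$. This is \eqref{eq:rec}, so \eqref{eq:weights} holds.

Let $c>0$, and let $\Omega'$ be a set on which $S_nh/n\to0$ uniformly and $S_n\gamma\ge cn$ for all $n$ beyond a fixed threshold. As $h$ is bounded, for each $\delta>0$ there is $C_\delta$ such that $|S_kh|\le\delta k+C_\delta$ on $\Omega'$ for all $k$. By \eqref{eq:weights},
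$$\limsup_{\eps\to0}\ \sup_{\om\in\Omega'}|q^\eps_\om|\le e^{-ct}+\delta t .$$
Letting $\delta\to0$ and then $t\to\infty$ shows that \eqref{eq:main} holds uniformly on $\Omega'$.

Since $\bar h=0$ and $\bar\gamma>0$, we may take for $\Omega'$ any set on which the averages of $\beta_L$ and $\beta_R$ converge uniformly to their means. By Birkhoff's theorem this includes almost every singleton, which proves (a). If \textbf{(U)} holds and $\essinf S_k\gamma>0$, we may take $\Omega'$ of full measure, because $S_n\gamma\ge\lfloor n/k\rfloor\essinf S_k\gamma$ a.e. This proves sufficiency in (b).

Conversely, suppose that $\|\phi^\eps_\om-\phi^0\|_1=o(1)$. Then \textbf{(E)} follows from \eqref{eq:Pi} and $\Pi\phi^0=\phi^0$. So \eqref{eq:rec} holds, and since $q^\eps_\om=o(1)$, it reads $\eps h_\om=q^\eps_{\sigma\om}-q^\eps_\om+o(\eps)$. Take $\eps=1/n$ and sum over $\sigma^{-1}\om,\dots,\sigma^{-n}\om$. This gives $S_nh(\om)/n=q^\eps_\om-q^\eps_{\sigma^{-n}\om}+o(1)=o(1)$, which is \textbf{(U)}.
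\end{proof}

\begin{remark}\label{rem:uniform}
Under \textbf{(E)}, the approximation by a two-state Markov chain is always uniform. Let $\theta_\om:=\mu_L(H^\eps_{L,\om})+\mu_R(H^\eps_{R,\om})$. For small $\eps$ we have $\theta\le1$ and $\bar\theta>0$, so $\prod_{j\ge1}(1-\theta_{\sigma^{-j}\om})=0$ a.e. Hence
$$\pi^\eps_{\sigma\om}=(1-\theta_\om)\pi^\eps_\om+\mu_R(H^\eps_{R,\om})$$
has a unique solution with values in $[0,1]$, found by backward iteration. It is the stationary weight of $L$ for the chain with jump probabilities $\mu_\star(H^\eps_{\star,\om})$. By \eqref{eq:flux} and \eqref{eq:balance}, the difference $d_\om:=\mu^\eps_\om(I_L)-\pi^\eps_\om$ satisfies $d_{\sigma\om}=(1-\theta_\om)d_\om+\theta_\om\,o(1)$. Iterating this convex combination gives $d_\om=o(1)$, and so
$$\|\phi^\eps_\om-\pi^\eps_\om\phi_L-(1-\pi^\eps_\om)\phi_R\|_1=o(1).$$
Thus \eqref{eq:main} is uniform away from a null set if and only if \textbf{(E)} holds and $\pi^\eps\to p$ in $L^\infty(\PP)$.
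\end{remark}

\section{Characterisation of the second Oseledets space}\label{sec:second}
This is the only section that uses a multiplicative ergodic theorem, which is needed to define the space in question. Fix $\eps>0$. By \textbf{(P1)}, the cocycle factors through a shift on finitely many symbols, over which it is continuous. By \eqref{eq:LY}, its top exponent is $0$ and its asymptotic index of compactness is at most $\log r$. In this situation, \cite[Theorem 17]{FLQ} gives, for each $\lambda\in(\log r,0)$, a measurable splitting
$$\BV=E(\om)\oplus F(\om),\qquad E(\om)=V_1(\om)\oplus\dots\oplus V_j(\om).$$
The Oseledets spaces $V_i$ are finite-dimensional, do not depend on $\lambda$, and satisfy $\LL^\eps_\om V_i(\om)=V_i(\sigma\om)$. Their nonzero vectors have exponential growth rates $0=\lambda_1>\dots>\lambda_j>\lambda$. Vectors in $F(\om)$ have growth rate at most $\lambda$.

We combine Lemma~\ref{lem:key} with a standard invariant cone argument. For paired tent maps, finer information on $\lambda_2$ is obtained in \cite{Ho,GTQ}.

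\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_0:=\{f\in\BV:\int f=0\}$, an invariant subspace, and let $\ell(f):=\int_{I_L}f-\int_{I_R}f$. Then $\Pi f=\ell(f)\psi^0$ on $X_0$. Fix $0<\delta\le1/(12C)$. For $n$ large and then $\eps$ small, the operators $B=\LL^{\eps\,(2n)}_\om$ satisfy
\begin{equation}\label{eq:block}
\|Bf-\ell(f)\psi^0\|_1\le\delta\|f\|,\qquad\|Bf\|\le\delta\|f\|+C|\ell(f)|\qquad(f\in X_0).
\end{equation}
The first bound follows from Lemma~\ref{lem:key} and \eqref{eq:mix}. For the second, use the same two facts on the first $n$ steps and \eqref{eq:LY} on the last $n$.

The cone $\mathcal K:=\{f\in X_0:\|f\|<4C|\ell(f)|\}$ is open in $X_0$ and contains $\psi^0$. By \eqref{eq:block},
\begin{align*}
f\in\mathcal K\ &\Longrightarrow\ |\ell(Bf)|\ge\tfrac23|\ell(f)|\ \text{ and }\ \|Bf\|\le\tfrac43C|\ell(f)|,\ \text{ so }Bf\in\mathcal K;\\
f\in X_0\setminus\mathcal K\ &\Longrightarrow\ \|Bf\|\le\tfrac13\|f\| .
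\end{align*}
Take $\lambda:=\frac1{2n}\log\frac12$, which exceeds $\log r$ for large $n$. Integrals are preserved, so $F(\om)\subset X_0$. Hence $X_0=E_0(\om)\oplus F(\om)$, where $E_0:=E\cap X_0$ has codimension one in $E$.

By the first implication $\psi^0\notin F(\om)$, so $E_0(\om)\neq\{0\}$. By the second, each nonzero vector of $E_0(\om)$ eventually enters $\mathcal K$, where it stays. Compactness of the unit sphere of $E_0(\om)$ gives $E_0(\sigma^{2nk}\om)\setminus\{0\}\subset\mathcal K$ for all large $k$. Since $\sigma$ preserves $\PP$, we get $E_0(\om)\setminus\{0\}\subset\mathcal K$ a.e. So $\ell$ is injective on $E_0(\om)$, which is therefore a line. Let $\psi_\om$ span it, with $\|\psi_\om\|_1=1$ and $\ell(\psi_\om)>0$.

Apply \eqref{eq:block} to the vector $f\in E_0(\sigma^{-2n}\om)$ with $\ell(f)=1$. This gives $\|Bf-\psi^0\|_1\le4C\delta\leq\frac13$. So $\psi_\om=Bf/\|Bf\|_1$ and $\|\psi_\om-\psi^0\|_1\le8C\delta$. As $\delta$ is arbitrary, it remains to show that $E_0=V_2$.

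Write $\LL^\eps_\om\psi_\om=\rho_\om\psi_{\sigma\om}$, so that $|\rho_\om|\le1$. One step changes $\ell(\psi_\om)$ by at most $2\Leb(U^\eps)\|\psi_\om\|=o(1)\,\ell(\psi_\om)$, so $\rho_\om>0$ for small $\eps$. Since $1\le\|\psi_\om\|\le4C$, the growth rate on $E_0$ is $\int\log\rho\,d\PP\le0$. Suppose it is zero. Then $\rho=1$ a.e., and the positive and negative parts satisfy $\LL^\eps_\om\psi^\pm_\om\ge\psi^\pm_{\sigma\om}$. Both sides have integral $\frac12$, so equality holds. Then $2\psi^+$ and $2\psi^-$ are distinct random invariant densities, contrary to \textbf{(P6)}. So the rate is negative, and since $\dim E=2$, we conclude that $E=V_1\oplus V_2$ and $E_0=V_2$.
\end{proof}

\section{The limiting invariant density for several invariant intervals}\label{sec:m}
Now let $T^0$ have invariant intervals $I_1,\dots,I_m$, with measures $\mu_i=\phi_i\,d\Leb$ and set of endpoints $\mathfrak B$. As in \cite[Section 7]{GTP}, we read the hypotheses of Section~\ref{sec:setting} with $H^0:=(T^0)^{-1}(\mathfrak B)\setminus\mathfrak B$, and with holes $H^\eps_{i,j,\om}:=I_i\cap(T^\eps_\om)^{-1}(I_j)$ for $i\ne j$. These shrink uniformly into $H^0\cap I_i$ and satisfy $\mu_i(H^\eps_{i,j,\om})=\eps\beta_{i,j,\om}+o(\eps)$, with $\beta_{i,j}\in L^\infty(\PP)$. We set $\Pi f:=\sum_i(\int_{I_i}f)\phi_i$. Let $Q_\om$ be the matrix with entries $(Q_\om)_{ji}=\beta_{i,j,\om}$ for $i\neq j$ and with zero column sums.

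\begin{remark}
In the notation of \cite{GTP}, $Q=N-\Delta$ with $\Delta$ diagonal. There $\bar\Delta$ is assumed invertible, and the limit is specified as the normalised solution of $(\Id-\bar\Delta^{-1}\bar N)v=0$, that is, of $\bar Qv=0$. Uniqueness of this solution has to be assumed. It does not follow from invertibility of $\bar\Delta$, as a generator with two irreducible $2\times2$ diagonal blocks shows.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Section~\ref{sec:holes} does not use the number of intervals. So by \eqref{eq:flux} and mass balance, the probability vectors $v_k:=(\mu^\eps_{\sigma^{-k}\om}(I_i))_{i=1}^m$ satisfy
$$v_{k-1}-v_k=\eps Q_{\sigma^{-k}\om}v_k+o(\eps).$$
Use the $\ell^1$ norm on $\mathbb R^m$. Let $K:=\lceil t/\eps\rceil$, $D_k:=\eps S_k(Q-\bar Q)(\om)$, $s:=\max_{k\le K}\|D_k\|$ and $u_k:=v_k+D_kv_k$. For $1\le k\le K$,
\begin{align*}
u_{k-1}-u_k&=(\Id+D_{k-1})(v_{k-1}-v_k)-\eps(Q_{\sigma^{-k}\om}-\bar Q)v_k\\
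&=\eps\bar Qu_k+O(\eps s)+o(\eps).
\end{align*}
For small $\eps$, the matrix $\Id+\eps\bar Q$ is stochastic and so has norm one. Its $K$th power tends to $e^{t\bar Q}$. Iterating therefore gives
$$\big(\mu^\eps_\om(I_i)\big)_{i=1}^m=u_0=e^{t\bar Q}v_K+O\big((1+t)s\big)+o_t(1).$$
As in the proof of Theorem~\ref{thm:A}, $s\to0$ uniformly on any set on which $S_nQ/n\to\bar Q$ uniformly, and in particular for a.e.\ $\om$. A finite continuous-time Markov chain with a unique stationary law converges to it, so $e^{t\bar Q}v\to v^0$ as $t\to\infty$, uniformly over probability vectors $v$. Let $\eps\to0$, then $t\to\infty$, and apply \textbf{(E)}.
\end{proof}

\section{Examples}\label{sec:examples}
We now justify the two corrections described in the introduction. Let $\Lambda(x):=1-|2x-1|$ be the tent map on $[0,1]$. In both examples $b=0$, and $\phi_\star$ is the indicator function of $I_\star$.

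\subsection{Random paired tent maps}\label{sec:tent}
Let $\beta_L,\beta_R:\Omega\to(0,1]$ be measurable with finite range. Horan's paired tent maps \cite{Ho} are
$$T^\eps_\om(x)=\begin{cases}-1+(1+\eps\beta_{L,\om})\,\Lambda(x+1),&-1\le x<0,\\ \phantom{-}1-(1+\eps\beta_{R,\om})\,\Lambda(x),&\phantom{-}0<x\le1.\end{cases}$$
They are the model example of \cite[Section 8]{GTP}, where \textbf{(I1)}--\textbf{(I6)} and \textbf{(P1)}--\textbf{(P7)} are checked. The tent map is mixing, so \textbf{(M)} holds, and \eqref{eq:main} holds almost surely. If $\sigma$ is an irrational rotation and the $\beta_\star$ are step functions, their averages converge uniformly by Weyl's theorem, and then \eqref{eq:main} is uniform.

Now let $\sigma$ be the fair Bernoulli shift on $\{-1,1\}^{\mathbb Z}$, and put
$$\beta_{L,\om}=\tfrac14(3-\om_0),\qquad\beta_{R,\om}=\tfrac14(3+\om_0).$$
Then $\gamma=\frac32$, $p=\frac12$ and $h_\om=\om_0/4$. For every $n$, we have $S_nh/n=\frac14$ on the cylinder $\{\om_{-1}=\dots=\om_{-n}=1\}$, which has positive probability. So \textbf{(U)} fails, and by Theorem~\ref{thm:A}(b) \emph{the convergence is not uniform away from any null set}. Concretely, for $n\geq\eps^{-2}$, iterating \eqref{eq:rec} gives $\mu^\eps_\om(I_L)=\frac23+o(1)$ on this cylinder, while the almost sure limit is $\frac12$.

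\subsection{An initial system that is not mixing}\label{sec:periodic}
Let $\sigma$ exchange the two equally likely points of $\Omega=\{1,2\}$. Put $A_0:=(-1,-\frac12)$, $A_1:=(-\frac12,0)$ and $W:=\Lambda\circ\Lambda$. For $0\le\eps<\frac14$, define
$$T^\eps_\om(x)=\begin{cases}-\frac12+(\frac12+\eps)\,W(2x+2),&x\in A_0,\\[2pt]-1+\frac12\,W(2x+1),&x\in A_1,\\[2pt]\phantom{-}1-(1+\eps\om)\,W(x),&x\in(0,1).\end{cases}$$
The map $T^0$ exchanges $A_0$ and $A_1$, so \textbf{(M)} fails.

We check the remaining hypotheses. The map $T^0$ sends $A_0$ onto $A_1$, $A_1$ onto $A_0$ and $I_R$ onto itself, each by four full linear branches. So Lebesgue measure on each $I_\star$ is invariant and ergodic. The sets $P_n$ lie in $\{-1,-\frac12,0,1\}$, while $H^0=\{-\frac78,-\frac58,\frac14,\frac34\}$. This gives \textbf{(I1)}--\textbf{(I6)}. The left and right holes have lengths $\eps/(1+2\eps)$ and $\eps\om/(1+\eps\om)$, so \textbf{(P4)} holds with $\beta_{L,\om}=1$ and $\beta_{R,\om}=\om$. Conditions \textbf{(P1)}--\textbf{(P3)} and \textbf{(P7)} are immediate. All the maps are linear on one fixed partition, with slopes of modulus at least $4$. The estimate of \cite{LY} then gives $\var(\LL^\eps_\om f)\le\frac12\var f+C'\|f\|_1$ with a fixed $C'$, and iterating it gives \textbf{(P5)}.

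For \textbf{(P6)}, let $\eps>0$. Random invariant densities correspond to invariant densities of $T^\eps_2\circ T^\eps_1$. These exist and lie in $\BV$, so each is positive on some interval. If an interval contains no whole branch domain, its image contains an interval at least twice as long. So some image of any interval covers $A_0$, $A_1$ or $I_R$. The image of $A_1$ covers $A_0$, that of $A_0$ covers $(0,\eps)$, and that of $(0,\eps)$ covers a left neighbourhood of the repelling fixed point $1$. So all late images cover $I_R$, and every invariant density is positive a.e.\ on $I_R$. If there were two, the positive and negative parts of their difference would be invariant with disjoint supports, which is impossible.

Here $p=\frac35$. Invariance of the measures gives
$$\mu^\eps_1(A_0)=\mu^\eps_2(A_1)=\mu^\eps_1(A_0)-\mu^\eps_1(H^\eps_{L,1})+\mu^\eps_1(H^\eps_{R,1}),$$
so $\mu^\eps_1(H^\eps_{L,1})=\mu^\eps_1(H^\eps_{R,1})$. Suppose that \eqref{eq:main} held almost surely, that is, at both points of $\Omega$. Then \textbf{(E)} would hold, and \eqref{eq:flux} would give $p\,\beta_{L,1}=(1-p)\,\beta_{R,1}$. This says $p=\frac12$, a contradiction. So \textbf{(I1)}--\textbf{(I6)}, \textbf{(P1)}--\textbf{(P7)} and $\bar\gamma\neq0$ alone \emph{do not imply \eqref{eq:main}, even almost surely}.

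\end{document}
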